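\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pk}{\mathsf P}
\newcommand{\nn}[1]{\big[\!\big[\,#1\,\big]\!\big]}

\title{Talagrand Type and a Sparse Pisier Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dimension-free Pisier inequality on the Hamming cube in which the $j$-th derivative is kept only with probability $1/(1+\log^+W_j)$, where $W_1,\ldots,W_n$ are arbitrary probability densities. For $1\le q<\infty$, it holds in $L^q$ with values in a nonzero Banach space $X$ if and only if $q>1$ and $X$ has nontrivial type. We also prove versions for finite product spaces and for the Gaussian measure. The argument shows that Rademacher type $s$ implies Talagrand type $(s,\psi_{s,\delta})$ at the endpoint $\delta=1$, and it determines all Young functions $\psi$ for which a Banach space has Talagrand type $(s,\psi)$, $1<s\le2$.
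\end{abstract}

\maketitle

\section{Introduction}

Give $\Omega_n=\{-1,1\}^n$ the uniform probability measure. The derivatives of a function $f$ from $\Omega_n$ to a Banach space $X$ are
$$
D_jf(\varepsilon)=\frac{f(\varepsilon)-f(\varepsilon^{(j)})}{2},\qquad j\in[n]=\{1,\ldots,n\},
$$
where $\varepsilon^{(j)}$ differs from $\varepsilon$ only in coordinate $j$. For real-valued $f$, Talagrand \cite{Talagrand} improved the Poincar\'e inequality to
\begin{equation}\label{eq:talagrand}
\|f-\E f\|_{L^2}^2\le C\sum_{j=1}^n\frac{\|D_jf\|_{L^2}^2}{1+\log(\|D_jf\|_{L^2}/\|D_jf\|_{L^1})}.
\end{equation}
Thus a derivative that lives on a small set is discounted by a logarithm.

For vector-valued functions such estimates depend on the target. The space $X$ has Rademacher type $s\in[1,2]$ if
$$
\E\Big\|\sum_{j}r_jv_j\Big\|^s\le T^s\sum_j\|v_j\|^s
$$
for some $T$ and all finite families $(v_j)$ in $X$. Here and below $r_1,r_2,\ldots$ are independent random signs. The best $T$ is denoted by $T_s^R(X)$, and $X$ has nontrivial type if it has type $s$ for some $s>1$. Ivanisvili, van Handel, and Volberg \cite{IVV} proved that type $s$ implies the Poincar\'e inequality with exponent $s$; see \cite{AreshidzeEnflo} for another proof and \cite{Gordin} for biased measures. They also proved that Pisier's inequality \cite{Pisier},
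\begin{equation}\label{eq:pisier}
\|f-\E f\|_{L^q(\Omega_n,X)}\le C\Big(\E\Big\|\sum_{j=1}^nr_jD_jf(\varepsilon)\Big\|^q\Big)^{1/q},\qquad 1\le q<\infty,
\end{equation}
holds with $C$ independent of $n$ exactly when $X$ has finite cotype.

A Young function is a convex function $\psi:[0,\infty)\to[0,\infty)$ such that $\psi(t)/t$ tends to $0$ at the origin and to $\infty$ at infinity. Its Orlicz norm is $\|g\|_{L_\psi}=\inf\{\lambda>0:\E\psi(\|g\|/\lambda)\le1\}$. Following Cordero-Erausquin and Eskenazis \cite{CE}, we say that $X$ has Talagrand type $(s,\psi)$ if there is $\tau<\infty$ such that
$$
\E_{\varepsilon,\eta}\|f(\varepsilon)-f(\eta)\|^s\le\tau^s\sum_{j=1}^n\|D_jf\|_{L_\psi(\Omega_n,X)}^s
$$
for all $n$ and $f$. Let $\psi_{s,\delta}$ be a Young function equal to $t^s\log^{-\delta}(e+t)$ for large $t$. Talagrand type $(2,\psi_{2,1})$ implies \eqref{eq:talagrand}, by \cite[Lemma~2.5]{Talagrand}.

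It was shown in \cite{CE} that Rademacher type $s\in(1,2]$ gives Talagrand type $(s,\psi_{s,\delta})$ for $\delta<s/2$, and that martingale type $s$ gives $\delta=s/2$. Ivanisvili and Stone \cite{IS} proved a KKL inequality in spaces of type $2$. Areshidze \cite{Areshidze} then reached every $\delta<1$ under Rademacher type $s$, and left $\delta=1$ open. Logarithmic refinements of \eqref{eq:pisier} appear in \cite{CE,CELogSob}. In those results the logarithm is attached to $f$ or to the gradient as a whole.

Our main result puts the logarithmic gain inside the random sum in \eqref{eq:pisier}, separately for each coordinate and each point. By a \emph{density} we mean a function $W\ge0$ with $\E W\le1$. Given densities $W_1,\ldots,W_n$ on $\Omega_n$, let $\xi_1,\ldots,\xi_n\in\{0,1\}$ be conditionally independent given $\varepsilon$, with
$$
\PP(\xi_j=1\mid\varepsilon)=\frac1{1+\log^+W_j(\varepsilon)}.
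$$
The signs $r_j$ are independent of $(\varepsilon,\xi)$.

\begin{theorem}\label{thm:main}
Let $X\ne\{0\}$ be a Banach space and let $1\le q<\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $C<\infty$ such that for every $n$, all densities $W_1,\ldots,W_n$ on $\Omega_n$, and every $f:\Omega_n\to X$,
\begin{equation}\label{eq:main}
\|f-\E f\|_{L^q(\Omega_n,X)}\le C\Big(\E\Big\|\sum_{j=1}^nr_j\xi_jD_jf(\varepsilon)\Big\|^q\Big)^{1/q}.
\end{equation}
\item $q>1$ and $X$ has nontrivial type.
\end{enumerate}
\end{theorem}

No type exponent appears in \eqref{eq:main}, so any estimate for Rademacher sums in $X$ can be inserted on the right. For instance, if $X$ has type $s$ and $1<q\le s$, then Jensen's inequality gives
\begin{equation}\label{eq:mixed}
\|f-\E f\|_{L^q(\Omega_n,X)}\le C(X,q,s)\,
\bigg\|\Big(\sum_{j=1}^n\frac{\|D_jf\|^s}{1+\log^+W_j}\Big)^{1/s}\bigg\|_{L^q(\Omega_n)}.
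\end{equation}
The endpoint $\delta=1$ is the special case of \eqref{eq:mixed} in which $q=s$ and $W_j$ is proportional to $\|D_jf\|$. In that case our proof gives a constant linear in $T_s^R(X)$, and the resulting Young function is optimal.

\begin{theorem}\label{thm:type}
Let $1<s\le2$. If $X$ has Rademacher type $s$, then every $f:\Omega_n\to X$ satisfies
$$
\|f-\E f\|_{L^s(\Omega_n,X)}\le C\,T_s^R(X)\Big(\sum_{j=1}^n\|D_jf\|_{L_{\psi_{s,1}}(\Omega_n,X)}^s\Big)^{1/s},
$$
where $C$ depends only on $s$ and the choice of $\psi_{s,1}$. Moreover, for any Young function $\psi$, a nonzero Banach space has Talagrand type $(s,\psi)$ if and only if it has Rademacher type $s$ and
\begin{equation}\label{eq:young}
\liminf_{t\to\infty}\frac{\psi(t)\log t}{t^s}>0.
\end{equation}
\end{theorem}

Both inequalities come from a result on finite product spaces. For points $x,y$ of such a space, write
$$
\nabla_jf(x,y)=f(x_1,\ldots,x_{j-1},y_j,x_{j+1},\ldots,x_n)-f(x).
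$$

\begin{theorem}\label{thm:product}
Let $(\Omega,\mu)$ be a product of $n$ finite probability spaces, in each of which every point has mass at least $\alpha\in(0,1/2]$. Let $W_1,\ldots,W_n$ be densities on $\Omega$, and put
$$
M=4+2\log(1/\alpha),\qquad L_j=1+M^{-1}\log^+W_j.
$$
Let $x,y$ be independent with law $\mu$. Given $(x,y)$, let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with means $1/L_j(x)$. Let $f:\Omega\to X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has nontrivial type and $1<q<\infty$, then
$$
\|f-\E f\|_{L^q(\Omega,X)}\le C(X,q)\Big(\E\Big\|\sum_{j=1}^nr_j\xi_j\nabla_jf(x,y)\Big\|^q\Big)^{1/q}.
$$
\item If $X$ has type $s\in(1,2]$, then
$$
\|f-\E f\|_{L^s(\Omega,X)}\le C(s)\,T_s^R(X)\Big(\sum_{j=1}^n\E\frac{\|\nabla_jf(x,y)\|^s}{L_j(x)}\Big)^{1/s}.
$$
\end{enumerate}
\end{theorem}

The constants do not depend on $\alpha$, and the order of $M$ is optimal (Remark~\ref{rem:final}). For the standard Gaussian measure $\gamma_n$, the selectors turn into deterministic weights. This gives a weighted form of the Maurey--Pisier inequality \cite{Pisier}.

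\begin{corollary}\label{cor:gauss}
Let $X$ have nontrivial type and let $1<q<\infty$. For all densities $W_1,\ldots,W_n$ on $(\mathbb R^n,\gamma_n)$ and every smooth compactly supported $f:\mathbb R^n\to X$,
$$
\|f-\E f\|_{L^q(\gamma_n,X)}\le C(X,q)\bigg(\E\Big\|\sum_{j=1}^n\frac{g_j\,\partial_jf(x)}{\sqrt{1+\log^+W_j(x)}}\Big\|^q\bigg)^{1/q},
$$
where $x$ and $g$ are independent with law $\gamma_n$.
\end{corollary}

We start, as in \cite{AreshidzeEnflo,Areshidze}, by revealing a random set of coordinates. If all coordinates are revealed at the same rate, sets of very different measures become visible at different times. Their contributions are then added by the triangle inequality, and this is why the integral in \cite{Areshidze} diverges at $\delta=1$. We instead reveal coordinate $j$ faster once the conditional mean of $W_j$ has become large. The costs of the successive rounds are then summable. When the procedure stops, we are left with the same problem on the unrevealed coordinates, with new densities for which the right-hand side is at most half as large.

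Section~2 contains the auxiliary lemmas, the revealing procedure, and two estimates for it. The results stated above are proved in Section~3.

\section{Preliminaries}

Throughout this section, $\Omega$, $\alpha$ and $M$ are as in Theorem~\ref{thm:product}, and $1<q<\infty$. A $\lambda$-random subset of a finite set contains each element independently with probability $\lambda$. For $B\subseteq[n]$, let $P_B$ be the operator that integrates out the coordinates in $B$, and write $P_i=P_{\{i\}}$. Every function on $\Omega$ has the Efron--Stein expansion
$$
g=\sum_{S\subseteq[n]}g_S,\qquad g_S=\prod_{i\in S}(I-P_i)\,P_{[n]\setminus S}\,g.
$$
The operator $P_B$ fixes $g_S$ if $S\cap B=\varnothing$ and annihilates it otherwise. For real $g$ the terms are orthogonal. The degree of $g$ is the largest $|S|$ with $g_S\ne0$. By hypercontractivity \cite[Theorem~10.21]{ODonnell}, a real function of degree at most $d$ satisfies
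\begin{equation}\label{eq:bonami}
\|g\|_4^2\le(3/\sqrt\alpha)^d\|g\|_2^2\le e^{Md/2}\|g\|_2^2.
\end{equation}

Put $Y=L^q(\Omega,X)$ and regard $\nabla_jf(x)=\nabla_jf(x,\cdot)$ as an element of $Y$. To prove both parts of Theorem~\ref{thm:product} at once, fix a norm $N$ on $Y^n$ with the following properties, where $1<p\le q\le Q<\infty$ and $\Lambda,T<\infty$.
\begin{enumerate}[label=(N\arabic*)]
\item $N((a_jv_j)_j)\le N(v)$ whenever $a_1,\ldots,a_n\in[-1,1]$.
\item If $v^1,\ldots,v^m\in Y^n$ have disjoint supports in $[n]$, then
$$
\Lambda^{-1}\Big(\sum_aN(v^a)^Q\Big)^{1/Q}\le N\Big(\sum_av^a\Big)\le\Lambda\Big(\sum_aN(v^a)^p\Big)^{1/p}.
$$
\item $(\E\|\sum_jr_jv_j\|_Y^q)^{1/q}\le T\,N(v)$.
\end{enumerate}
For a random element $v=(v_j)_j$ of $Y^n$, write
$$
\nn{v_j}=\big(\E N(v)^q\big)^{1/q},
$$
the expectation being over all the randomness present. Until the end of the proof of Theorem~\ref{thm:product}, the letters $C,c$ denote positive constants depending only on $p,q,Q,\Lambda$. Set $\kappa=\min\{1/Q,\,1-1/p\}$.

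The first lemma gives two ways of gaining from events of small probability. Part (a) is a variant of the contraction principle for spaces of finite cotype \cite{MP}.

\begin{lemma}\label{lem:rare}
Let $A_1,\ldots,A_n$ be events, not necessarily independent, with $\PP(A_j)\le\eta$ for all $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v\in Y^n$ is deterministic, then $\nn{\one_{A_j}v_j}\le C\eta^\kappa N(v)$.
\item If $v$ is random, then $N\big((\E[\one_{A_j}v_j])_j\big)\le C\eta^\kappa\nn{v_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $0<\eta\le1$. Take $m=\lfloor1/\eta\rfloor$ independent copies $(A^a,v^a)$ of the pair $(A,v)$, and put $\widetilde A_j^a=A_j^a\setminus\bigcup_{b\ne a}A_j^b$. The vectors $w^a=(\one_{\widetilde A_j^a}v_j^a)_j$ have disjoint supports. Given the $a$-th copy, the mean of $w_j^a$ is $\pi_j\one_{A_j^a}v_j^a$, where $\pi_j=(1-\PP(A_j))^{m-1}\ge1/e$.

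In case (a), Jensen's inequality, (N1) and (N2) give
$$
m\,\E N\big((\one_{A_j}v_j)_j\big)^Q\le e^Q\,\E\sum_aN(w^a)^Q\le(e\Lambda)^QN(v)^Q.
$$
In case (b), they give
$$
m\,N\big((\E[\one_{A_j}v_j])_j\big)\le e\,\E N\Big(\sum_aw^a\Big)\le e\Lambda\big(m\,\E N(v)^p\big)^{1/p}.
$$
Since $p\le q\le Q$ and $m\ge1/(2\eta)$, both claims follow.
\end{proof}

The next estimate adapts the formula for the derivative of the noise operator in \cite[Lemma~2.2]{Areshidze}.

\begin{lemma}\label{lem:step}
Let $\varphi:\Omega\to X$, and let $B$ be a $\lambda$-random subset of $[n]$, where $0<\lambda<1$. Then
$$
\|\E_BP_B\varphi-\E\varphi\|_{L^q(\Omega,X)}\le\frac2\lambda\Big(\E\Big\|\sum_{j\in B}r_jP_B\nabla_j\varphi(x)\Big\|_Y^q\Big)^{1/q}.
$$
\end{lemma}

\begin{proof}
Put $\rho=1-\lambda$. For $j\in B$, let $d_j^B=(P_{B\setminus\{j\}}-P_B)\varphi=\sum_{S\cap B=\{j\}}\varphi_S$. For $0\le t\le1$, the operator $T_t^B=\prod_{i\notin B}(tI+(1-t)P_i)$ is a contraction of $L^q(\Omega,X)$, and
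$$
\E_BT_t^B\sum_{j\in B}d_j^B=\lambda\sum_{S\ne\varnothing}|S|(\rho t)^{|S|-1}\varphi_S.
$$
Hence
$$
\E_BP_B\varphi-\E\varphi=\sum_{S\ne\varnothing}\rho^{|S|}\varphi_S=\frac\rho\lambda\int_0^1\E_BT_t^B\sum_{j\in B}d_j^B\,dt.
$$
Fix $B$ and the coordinates of $x$ outside $B$. Then $d_j^B$ is a mean-zero function of the $j$-th coordinate alone, and its value at $y_j$ is $P_B\nabla_j\varphi(x)(y)$. Symmetrizing this sum of independent variables costs a factor of $2$.
\end{proof}

We shall need a pointwise substitute for hypercontractivity. It produces, from a density that is large at a point, conditional densities on random sets of coordinates that are usually large at that point. Set
$$
\theta=\frac1{16M}.
$$

\begin{lemma}\label{lem:factor}
Let $W>0$ and $\E W=1$. There are positive functions $W^{[S]}$, $S\subseteq[n]$, and real functions $b_1,\ldots,b_n$ on $\Omega$ for which the following hold at every point. We write $b(H)=\sum_{i\in H}b_i$.
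\begin{enumerate}[label=\textup{(\alph*)}]
\item $P_SW^{[S]}=1$.
\item If $S$ is a $\lambda$-random subset of $H\subseteq[n]$, then $\E_S(W^{[S]})^{-\theta}\le e^{-\lambda b(H)}$.
\item $b([n])\ge\frac\theta2\log W$. Moreover, if $H$ is a $\frac12$-random subset of $[n]$ or of $[n]\setminus\{j\}$, then $\E_He^{-b(H)}\le2W^{-\theta/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$
e^{t_i}=\frac{\E[W\mid x_1,\ldots,x_i]}{\E[W\mid x_1,\ldots,x_{i-1}]},\qquad
\phi_i=\frac{1+e^{t_i}}2,\qquad W^{[S]}=\prod_{i\in S}\phi_i,\qquad b_i=1-\phi_i^{-\theta}.
$$
The function $\phi_i$ depends only on $x_1,\ldots,x_i$, and $P_i\phi_i=1$. Integrating the coordinates of $S$ in decreasing order proves (a). The expectation in (b) equals $\prod_{i\in H}(1-\lambda b_i)$, which proves (b).

For (c), note that $\sum_it_i=\log W$ and $t_i\le\log(1/\alpha)$. Put $a_i=\log\phi_i$. Then $|a_i|\le\min\{|t_i|,\log(1/\alpha)\}$, so $a_i^2\le\frac M2\min\{t_i^2,|t_i|\}$. Consequently,
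$$
a_i-\frac{t_i}2=\log\cosh\frac{t_i}2\ge\frac19\min\{t_i^2,|t_i|\}\ge3\theta a_i^2.
$$
We have $|\theta a_i|\le1/32$. Two applications of $1-e^{-v}\ge v-v^2$, valid for $|v|\le1$, give
$$
b_i\ge1-e^{-b_i}\ge\theta a_i-3\theta^2a_i^2\ge\frac{\theta t_i}2.
$$
Summing over $i$ proves the first assertion. For the second, $\E_He^{-b(H)}$ is the product of the factors $1-\frac12(1-e^{-b_i})\le\exp(-\frac12(1-e^{-b_i}))$. Omitting one index increases the resulting bound by a factor of at most $e^{1/2}$.
\end{proof}

A decision tree reads coordinates of $x$ one at a time. The choice of the next coordinate, and the decision to stop, depend only on what has been read. If $B=B(x)$ is the set of unread coordinates, then $P_{B(x)}g(x)$ is the conditional expectation of $g$ with respect to the partition of $\Omega$ into leaves. We use the following bound in the spirit of the revealment inequality of Schramm and Steif \cite{SS}.

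\begin{lemma}\label{lem:tree}
For every decision tree, every fixed $Z\subseteq[n]$, and every $g:\Omega\to\mathbb R$,
$$
\E\big(P_B(g-P_Zg)\big)^2\le\sum_{i\in Z}\E\big[\one_{\{i\notin B\}}(g-P_ig)^2\big].
$$
\end{lemma}

\begin{proof}
Expose all coordinates outside $Z$, and then follow the tree. The conditional expectations of $g$ form a martingale from $P_Zg$ to $P_{B\cap Z}g$. At a step that reads $i\in Z$, the increment is the conditional expectation of $g-P_ig$ after that step. The other increments vanish. Orthogonality and Jensen's inequality therefore bound $\E(P_{B\cap Z}g-P_Zg)^2$ by the stated sum. Finally, $P_B(g-P_Zg)$ is a conditional expectation of $P_{B\cap Z}g-P_Zg$.
\end{proof}

We now describe the revealing procedure. Fix $f:\Omega\to X$ and strictly positive densities $W_j$ of mean one. Let $x$ have law $\mu$, and let $u_1,\ldots,u_n$ be independent uniform variables on $(0,1)$, independent of $x$. Abbreviate $L_j(x)$ to $L_j$, and put
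$$
\Gamma(a)=\nn{\one_{\{u_jL_j\le a\}}\nabla_jf(x)},\qquad a>0.
$$
Our aim is to bound $\|f-\E f\|_{L^q}$ by a multiple of $\Gamma(1)$. Fix $0<\beta\le1/2$, to be chosen later. The constants $C,c$ will not depend on $\beta$. We have
\begin{equation}\label{eq:gamma}
\Gamma(ta)\le2t\,\Gamma(a)\quad(t\ge1),\qquad\Gamma(\beta)\le C\beta^\kappa\,\Gamma(1).
\end{equation}
For the first inequality, distribute the selected indices independently and uniformly among $\lceil t\rceil$ classes. Given $x$, each class is an independent selection with probabilities at most $\min\{1,a/L_j\}$, so (N1) applies. The second inequality is Lemma~\ref{lem:rare}(a), applied conditionally on $x$ and on the set $\{j:u_jL_j\le1\}$.

Choose an integer $R\ge1$ such that $W_j<\exp(M2^R)$ everywhere for every $j$. We define sets of unrevealed coordinates $B_R\supseteq\cdots\supseteq B_0$ by
$$
B_k=\{j:u_j\le t_j^k\},
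$$
where the thresholds are as follows. Initially $t_j^R=\beta$. Round $k$, for $k=R,\ldots,1$, produces $B_{k-1}$ from $B_k$. An index $j$ is \emph{active} in round $k$ if
$$
P_{B_l}W_j(x)\ge\exp(M2^l)\quad\text{for some }l\in\{k,\ldots,R\}.
$$
We put $t_j^{k-1}=t_j^k/2$ if $j$ is active in round $k$, and $t_j^{k-1}=t_j^k$ otherwise. Let $h_j$ be the largest $k$ for which $j$ is active in round $k$, with $h_j=0$ if there is none. Then $h_j<R$ and
\begin{equation}\label{eq:threshold}
t_j^k=\beta\,2^{-(h_j-k)_+}.
\end{equation}

Let $\mathcal H_k$ be the $\sigma$-algebra generated by $B_R,\ldots,B_k$ and the coordinates of $x$ outside $B_k$. It determines the thresholds $t_j^k$ and the indices active in rounds $R,\ldots,k$. We record three facts.
\begin{enumerate}[label=(R\arabic*)]
\item For fixed $u$, the construction of $B_k$ is a decision tree with unread set $B_k$, and the trees become finer as $k$ decreases. We write $\Pk_k=P_{B_k}$ for averaging in $x$ over its leaves, with all other randomness held fixed.
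\item Given $\mathcal H_k$, the coordinates of $x$ in $B_k$ have their original product law, and the variables $z_j^k=u_j/t_j^k$, $j\in B_k$, are independent, uniform on $(0,1)$, and independent of $x$. Indeed, an atom of $\mathcal H_k$ fixes $x$ outside $B_k$ and confines each $u_j$ to an interval, which is $(0,t_j^k]$ when $j\in B_k$.
\item For fixed $u$ and $l\ge0$, we have $\mu\{h_j>l\}\le\exp(-M2^{l+1})$. This is Doob's maximal inequality for the martingale $\Pk_RW_j,\ldots,\Pk_0W_j$, which has mean one.
\end{enumerate}

The first estimate for the procedure concerns an index $j$ that is still unrevealed although $u_jL_j$ is large. Such an index became active late, if at all. Hence the size of $W_j(x)$ was still largely unexplained at a late stage, and Lemma~\ref{lem:factor} can supply a large conditional density.

\begin{lemma}\label{lem:late}
Fix $0\le k<R$. There are an auxiliary random variable $\omega$, independent of $(x,u)$, and positive random variables $V_j$, determined by $x$, $\omega$ and $B_R,\ldots,B_k$, with $\Pk_kV_j=1$ and the following property. For $\ell>k$, put
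$$
F_j^\ell=\{j\in B_k,\ 2^{\ell+2}\beta<u_jL_j\le2^{\ell+3}\beta\},\qquad
G_j^\ell=\{j\in B_k,\ z_j^k\log V_j>M2^{\ell-4}\}.
$$
Then
\begin{align}
\nn{\one_{F_j^\ell\setminus G_j^\ell}\nabla_jf}&\le Ce^{-c2^\ell}\,\Gamma(2^{\ell+3}\beta),\label{eq:late1}\\
\nn{\Pk_k(\one_{F_j^\ell}\nabla_jf)}&\le Ce^{-c2^\ell}\,\Gamma(2^{\ell+3}\beta).\label{eq:late2}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ consist of independent uniform colors $\chi_i\in\{1,2\}$ and independent fair coins $\zeta_{i,l}\in\{0,1\}$, for $i\in[n]$ and $1\le l\le R$.

Fix $j$ and $k<m\le R$, and put $\lambda_m=2^{k-m}$. Freeze $x$ outside $B_m$ and apply Lemma~\ref{lem:factor}, in the coordinates $B_m$, to
$$
W_{j,m}=W_j/P_{B_m}W_j.
$$
Let $H=\{i\in B_m:\chi_i\ne\chi_j\}$, and let $b_{j,m}$ be the corresponding value of $b(H)$ at $x$. Let $S$ consist of those $i\in H\cap B_k$ such that $\zeta_{i,l}=1$ for every round $l\in\{k+1,\ldots,m\}$ in which $i$ is inactive. Define
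$$
V_{j,m}=W_{j,m}^{[S]},\qquad m_j=\max\{h_j,k\}+1,\qquad V_j=V_{j,m_j}.
$$
The set $S\subseteq B_k$ and the index $m_j$ are determined by $\mathcal H_k$ and $\omega$. Thus Lemma~\ref{lem:factor}(a) gives $\Pk_kV_j=1$.

Consider the two exceptional events
\begin{align*}
A_{j,m}&=\{\log W_{j,m}\ge ML_j/2,\ \ b_{j,m}<L_j/256\},\\
A'_{j,m}&=\{b_{j,m}\ge L_j/256,\ \ \theta\log V_{j,m}<\lambda_mL_j/512\}.
\end{align*}
Given $(x,u)$, the set $H$ is a $\frac12$-random subset of $B_m\setminus\{j\}$. By Lemma~\ref{lem:factor}(c) and Markov's inequality,
\begin{equation}\label{eq:fail1}
\PP(A_{j,m}\mid x,u)\le2e^{L_j/256-L_j/128}\le2e^{-\lambda_mL_j/512}.
\end{equation}

For $a\in\{1,2\}$, let $\mathcal G_a$ be generated by $x$, all the colors, and the $u_i$ with $\chi_i=a$. Suppose that $\chi_j=a$. We claim that, given $\mathcal G_a$ and $\mathcal H_m$, the set $S$ is a $\lambda_m$-random subset of $H$. To belong to $S$, an element $i\in H$ must pass one test in each round $l=m,\ldots,k+1$. The test is $z_i^l\le1/2$ if $i$ is active, and $\zeta_{i,l}=1$ if it is not. Condition on $\mathcal G_a$, $\mathcal H_l$ and the coins of the earlier rounds. By the product structure in (R2), the remaining elements of $H$ then pass independently with probability $1/2$. This proves the claim. Lemma~\ref{lem:factor}(b) now gives
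\begin{equation}\label{eq:fail2}
\PP(A'_{j,m}\cap\{\chi_j=a\}\mid\mathcal G_a)\le e^{-\lambda_mL_j/512}.
\end{equation}

Let $A_j$ and $A_j'$ be the unions of $A_{j,m}$ and of $A'_{j,m}$, respectively, over those $m$ for which $\lambda_mL_j>2^{\ell+1}$. This set of indices depends only on $x$, and the numbers $\lambda_mL_j$ form a geometric progression. So the bounds in \eqref{eq:fail1} and \eqref{eq:fail2} sum to at most $C\exp(-2^{\ell-8})$. Put
$$
v_j=\one_{\{u_jL_j\le2^{\ell+3}\beta\}}\nabla_jf(x).
$$
Apply Lemma~\ref{lem:rare}(a) conditionally on $(x,u)$ to $v$, and conditionally on $\mathcal G_a$ to the $\mathcal G_a$-measurable vector $(\one_{\{\chi_j=a\}}v_j)_j$ for $a=1,2$. We obtain
\begin{equation}\label{eq:fail3}
\nn{\one_{A_j\cup A_j'}v_j}\le Ce^{-c2^\ell}\,\Gamma(2^{\ell+3}\beta).
\end{equation}

Next we check that $F_j^\ell\setminus G_j^\ell\subseteq A_j\cup A_j'$. Suppose that $F_j^\ell$ occurs, and let $m=m_j$. By \eqref{eq:threshold}, $\lambda_m=t_j^k/(2\beta)$, so
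$$
\lambda_mL_j\ge z_j^k\lambda_mL_j=\frac{u_jL_j}{2\beta}>2^{\ell+1}.
$$
In particular, $2^m<L_j/4$. Since $j$ is inactive in round $m$,
$$
M^{-1}\log W_{j,m}>L_j-1-2^m\ge L_j/2.
$$
If neither $A_{j,m}$ nor $A'_{j,m}$ occurs, it follows that $\log V_j\ge M\lambda_mL_j/32$. Then $z_j^k\log V_j>M2^{\ell-4}$, which is $G_j^\ell$. Thus \eqref{eq:fail3} implies \eqref{eq:late1}.

Finally, $V_j>\exp(2^{\ell-4})$ on $G_j^\ell$. Since $\Pk_kV_j=1$, we have $\Pk_k\one_{G_j^\ell}\le\exp(-2^{\ell-4})$. Lemma~\ref{lem:rare}(b), applied to $v$ on each leaf, yields
$$
\nn{\Pk_k(\one_{F_j^\ell\cap G_j^\ell}\nabla_jf)}\le Ce^{-c2^\ell}\,\Gamma(2^{\ell+3}\beta).
$$
Together with \eqref{eq:late1} and Jensen's inequality, this proves \eqref{eq:late2}.
\end{proof}

The second estimate says that $\Pk_k$ is small on the event that a given index is already active.

\begin{lemma}\label{lem:early}
For $0\le k<R$ and $a>0$,
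$$
\nn{\Pk_k\big(\one_{\{h_j>k,\ u_jL_j\le a\}}\nabla_jf\big)}\le Ce^{-c\beta2^k}\,\Gamma(a).
$$
\end{lemma}

\begin{proof}
Realize the uniform variables as $u_i=1-(1-\min\{u_i',u_i''\})^2$, where all the $u_i',u_i''$ are independent and uniform. Then
\begin{equation}\label{eq:clocks}
\min\{u_i',u_i''\}\le u_i\le2\min\{u_i',u_i''\}.
\end{equation}
Fix $j$ and $u'$. We first prove that every $g:\Omega\to\mathbb R$ satisfies
\begin{equation}\label{eq:spectral}
\E_{u''}\big\|\one_{\{h_j>k\}}\Pk_kg\big\|_2^2\le\eta\|g\|_2^2,\qquad\text{where }\eta=C\exp(-\beta2^{k-2}).
\end{equation}
If $\varphi$ has degree at most $2^l$, then Cauchy--Schwarz, (R3) and \eqref{eq:bonami} give, for every $u$ and $i$,
\begin{equation}\label{eq:lowdegree}
\E_x\big[\one_{\{h_i>l\}}\varphi^2\big]\le e^{-M2^l}e^{M2^{l-1}}\|\varphi\|_2^2\le e^{-2^{l+1}}\|\varphi\|_2^2.
\end{equation}
Write $g=\sum_{l\ge k}g_l$, where $g_k$ collects the terms $g_S$ with $|S|\le2^k$ and, for $l>k$, $g_l$ collects those with $2^{l-1}<|S|\le2^l$. The event $\{h_j>k\}$ is a union of leaves. So Jensen's inequality and \eqref{eq:lowdegree} give
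$$
\big\|\one_{\{h_j>k\}}\Pk_kg_k\big\|_2\le e^{-2^k}\|g\|_2.
$$
For $l>k$, put $Z_l=\{i:u_i''\le\beta2^{k-l-1}\}$. If $i\in Z_l\setminus B_k$, then $t_i^k<u_i\le\beta2^{k-l}$, and so $h_i>l$ by \eqref{eq:threshold}. Lemma~\ref{lem:tree} and \eqref{eq:lowdegree} imply
$$
\|\Pk_k(g_l-P_{Z_l}g_l)\|_2^2\le e^{-2^{l+1}}\sum_{i=1}^n\|g_l-P_ig_l\|_2^2\le2^le^{-2^{l+1}}\|g\|_2^2.
$$
The square roots of these bounds sum to at most $Ce^{-2^k}\|g\|_2$. For the remaining terms, orthogonality gives
$$
\E_{u''}\Big\|\sum_{l>k}P_{Z_l}g_l\Big\|_2^2
=\sum_{l>k}\ \sum_{2^{l-1}<|S|\le2^l}(1-\beta2^{k-l-1})^{|S|}\|g_S\|_2^2
\le\exp(-\beta2^{k-2})\|g\|_2^2.
$$
Since $\Pk_k$ is a contraction, \eqref{eq:spectral} follows.

We turn \eqref{eq:spectral} into a pointwise bound by the usual construction of a Schur test function. The operator $\mathcal Sg=\E_{u''}[\one_{\{h_j>k\}}\Pk_kg]$ preserves positivity and is an average of orthogonal projections. By \eqref{eq:spectral}, its norm on $L^2(\Omega)$ is at most $\eta$. Hence $\phi=\sum_{i\ge0}(2\eta)^{-i}\mathcal S^i\one$ satisfies $\phi\ge1$ and $\mathcal S\phi\le2\eta\phi$. Note that $\phi$ depends on $j$ and $u'$, but not on $u''$. The random variable $U_j'=\phi/\Pk_k\phi$ therefore satisfies
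$$
\Pk_kU_j'=1,\qquad\E\big[\one_{\{h_j>k\}}/U_j'\,\big|\,x,u'\big]=\frac{\mathcal S\phi}{\phi}\le2\eta.
$$
Define $U_j''$ in the same way, with $u'$ and $u''$ interchanged.

Put $\tau=\exp(\beta2^{k-3})$. On each leaf, the event $\{\max\{U_j',U_j''\}>\tau\}$ has conditional probability at most $2/\tau$. By Lemma~\ref{lem:rare}(b), it contributes at most $C\tau^{-\kappa}\Gamma(a)$ to the quantity we are estimating. By \eqref{eq:clocks}, the rest of the event $\{h_j>k,\ u_jL_j\le a\}$ is contained in
$$
\{u_j'L_j\le a,\ h_j>k,\ U_j'\le\tau\}\cup\{u_j''L_j\le a,\ h_j>k,\ U_j''\le\tau\}.
$$
For this part we remove $\Pk_k$ by Jensen's inequality. Markov's inequality gives
$$
\PP(h_j>k,\ U_j'\le\tau\mid x,u')\le2\eta\tau\le C/\tau.
$$
Apply Lemma~\ref{lem:rare}(a), conditionally on $(x,u')$, to the vector $(\one_{\{u_j'L_j\le a\}}\nabla_jf)_j$. The first event then contributes at most $C\tau^{-\kappa}\Gamma(a)$. The second is symmetric.
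\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
It suffices to treat strictly positive densities of mean one. Indeed, adding $1-\E W_j$ to $W_j$ only decreases the right-hand sides, and positivity is then obtained by continuity.

Fix $\Omega$ and a norm $N$ satisfying (N1)--(N3). Let $K$ be the least constant such that
\begin{equation}\label{eq:K}
\|f-\E f\|_{L^q}\le K\,\Gamma(1)
\end{equation}
for all $f$ and all such densities. It is finite, because $L_j\le1+n$ and hence, by (N3),
$$
\|f-\E f\|_{L^q}\le\sum_j\|f-P_jf\|_{L^q}\le\sum_j\|\nabla_jf\|_{L^q(\Omega,Y)}\le n(1+n)T\,\Gamma(1).
$$
We show that $K\le CT$. Run the revealing procedure, put $f_k=\Pk_kf$, and write
\begin{equation}\label{eq:telescope}
f-\E f=\E_u(f-f_0)+\sum_{k=0}^{R-1}\E_u(f_k-f_{k+1})+(\E_uf_R-\E f).
\end{equation}

\smallskip
\emph{The first term.} Let $V_j$, $F_j^\ell$ and $G_j^\ell$ be given by Lemma~\ref{lem:late} with $k=0$. Condition on $\mathcal H_0$ and $\omega$. Then $f$ and the $V_j$ become functions of the coordinates in $B_0$, and we regard them as functions on $\Omega$ that ignore the other coordinates. The $V_j$ are positive densities of mean one, and the mean of $f$ is $f_0$. By (R2), we may apply \eqref{eq:K} to these functions with $z_j^0$ in the role of $u_j$. Averaging the $q$-th powers, we get
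$$
\big(\E\|f-f_0\|^q\big)^{1/q}\le K\,\nn{\one_{A_j}\nabla_jf},\qquad
A_j=\big\{j\in B_0,\ z_j^0(1+M^{-1}\log^+V_j)\le1\big\}.
$$
The event $A_j$ is disjoint from $G_j^\ell$ when $\ell\ge4$. Therefore
$$
A_j\subseteq\{u_jL_j\le64\beta\}\cup\bigcup_{\ell\ge4}(F_j^\ell\setminus G_j^\ell).
$$
By \eqref{eq:late1} and \eqref{eq:gamma},
$$
\nn{\one_{A_j}\nabla_jf}\le\Gamma(64\beta)+C\sum_{\ell\ge4}e^{-c2^\ell}\,\Gamma(2^{\ell+3}\beta)\le C_0\beta^\kappa\,\Gamma(1),
$$
where $C_0$ depends only on $p,q,Q,\Lambda$. We now choose $\beta\le1/2$, depending only on these parameters, so that $C_0\beta^\kappa\le1/2$. Then
\begin{equation}\label{eq:term1}
\|\E_u(f-f_0)\|_{L^q}\le\tfrac12K\,\Gamma(1).
\end{equation}

\smallskip
\emph{The sum.} Fix $0\le k<R$ and condition on $\mathcal H_{k+1}$. Let $J=\{j\in B_{k+1}:h_j>k\}$. By (R2), $B_k$ is the union of $B_{k+1}\setminus J$ and a $\frac12$-random subset of $J$ that is independent of $x$. Apply Lemma~\ref{lem:step} to $P_{B_{k+1}\setminus J}f$ as a function of the coordinates in $J$. With Jensen's inequality and (N3), this gives
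$$
\|\E_u(f_k-f_{k+1})\|_{L^q}\le4T\,\nn{\one_{\{j\in B_k,\ h_j>k\}}\Pk_k\nabla_jf}.
$$
The events $\{j\in B_k\}$ and $\{h_j>k\}$ are unions of leaves. Split $\{j\in B_k\}$ into the part where $u_jL_j\le2^{k+3}\beta$ and the events $F_j^\ell$, $\ell>k$, of Lemma~\ref{lem:late}. By (N1), Lemma~\ref{lem:early}, \eqref{eq:late2} and \eqref{eq:gamma},
$$
\|\E_u(f_k-f_{k+1})\|_{L^q}\le CT\Big(2^ke^{-c\beta2^k}+\sum_{\ell>k}2^\ell e^{-c2^\ell}\Big)\Gamma(1).
$$
These bounds are summable over $k\ge0$. Since $\beta$ has been fixed,
\begin{equation}\label{eq:term2}
\sum_{k=0}^{R-1}\|\E_u(f_k-f_{k+1})\|_{L^q}\le CT\,\Gamma(1).
\end{equation}

\smallskip
\emph{The last term.} The set $B_R$ is a $\beta$-random subset of $[n]$, independent of $x$. Thus Lemma~\ref{lem:step} gives
$$
\|\E_uf_R-\E f\|_{L^q}\le\frac{2T}\beta\,\nn{\Pk_R\nabla_jf}.
$$
Write $\nabla_jf=\sum_{\ell\ge0}v_j^\ell$, where $v_j^\ell=\one_{\{2^\ell\le L_j<2^{\ell+1}\}}\nabla_jf$. Since $u_j\le1$, we have $\nn{v_j^\ell}\le\Gamma(2^{\ell+1})$. For $\ell\ge1$, let
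$$
A_j^\ell=\big\{\theta\log W_j^{[B_R]}>\beta2^{\ell-7}\big\}.
$$
Lemma~\ref{lem:factor}(a) gives $\Pk_R\one_{A_j^\ell}\le\exp(-\beta2^{\ell-7})$. At a point where $L_j\ge2^\ell$, parts (b) and (c) of that lemma give
$$
\E_u\big(W_j^{[B_R]}\big)^{-\theta}\le e^{-\beta(L_j-1)/32}\le\exp(-\beta2^{\ell-6}).
$$
At such a point, the complement of $A_j^\ell$ thus has probability at most $\exp(-\beta2^{\ell-7})$ over $u$. Use Lemma~\ref{lem:rare}(b) on each leaf for the events $A_j^\ell$, and Lemma~\ref{lem:rare}(a) conditionally on $x$ for the events $\{L_j\ge2^\ell\}\setminus A_j^\ell$. We find $\nn{\Pk_Rv_j^\ell}\le Ce^{-c\beta2^\ell}\Gamma(2^{\ell+1})$. The term $\ell=0$ is at most $\Gamma(2)$. Summing and using \eqref{eq:gamma},
\begin{equation}\label{eq:term3}
\|\E_uf_R-\E f\|_{L^q}\le CT\,\Gamma(1).
\end{equation}

Inserting \eqref{eq:term1}--\eqref{eq:term3} into \eqref{eq:telescope} gives $K\le K/2+CT$. As $K$ is finite, $K\le2CT$.

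It remains to choose $N$. For (b), take $q=s$ and $N(v)=(\sum_j\|v_j\|_Y^s)^{1/s}$. Then (N1)--(N3) hold with $p=Q=s$, $\Lambda=1$ and $T=T_s^R(X)$, and \eqref{eq:K} is the desired inequality.

For (a), take $N(v)=(\E\|\sum_jr_jv_j\|_Y^q)^{1/q}$ and $T=1$. Property (N1) is the contraction principle. For (N2) we use two classical facts; see \cite{MP} and \cite[Chapter~7]{HNVW}. First, a space of type $s>1$ has some finite cotype $Q_0$. Second, every Bochner space $L^q(X)$ then has type $p=\min\{s,q\}$ and cotype $Q=\max\{Q_0,q\}$, with constants depending only on $X$ and the exponents. Our space $(Y^n,N)$ embeds isometrically into such a Bochner space. For disjointly supported vectors, $N(\sum_a\pm v^a)$ does not depend on the signs, so the type and cotype inequalities reduce to (N2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii), and apply Theorem~\ref{thm:product}(a) with $\alpha=1/2$. Here $M<6$, so
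\begin{equation}\label{eq:cube}
\frac1{L_j}\le\frac6{1+\log^+W_j},\qquad\nabla_jf(x,y)=-2\cdot\one_{\{x_j\ne y_j\}}D_jf(x).
\end{equation}
Distributing the selected indices among six classes, as in \eqref{eq:gamma}, and using the contraction principle, we obtain \eqref{eq:main}.

Conversely, assume (i). Let $d\ge3$ be odd and let $\varphi(\varepsilon)=\operatorname{sign}(\varepsilon_1+\cdots+\varepsilon_d)$. Then $|D_j\varphi|=\one_{A_j}$, where $A_j=\{\sum_{i\ne j}\varepsilon_i=0\}$ has probability of order $d^{-1/2}$. Take $W_j=\one_{A_j}/\PP(A_j)$ and put
$$
Z=\Big|\sum_{j=1}^dr_j\xi_jD_j\varphi\Big|.
$$
This variable vanishes unless $|\sum_i\varepsilon_i|=1$, an event of probability $O(d^{-1/2})$. Also, $\E[Z^2\mid\varepsilon]=O(d/\log d)$. Hence $\E Z=O(1/\sqrt{\log d})$. Since $|\varphi-\E\varphi|=1$ everywhere, \eqref{eq:main} fails for $q=1$ already for scalar functions.

Next, on $(\Omega_d)^m$ define
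$$
f(\varepsilon^1,\ldots,\varepsilon^m)=\frac1m\big(\varphi(\varepsilon^1),\ldots,\varphi(\varepsilon^m)\big)\in\ell_1^m,
$$
and use the densities above in each block. Then $\|f-\E f\|=1$ everywhere. The norm of the random sum in \eqref{eq:main} is the average of $m$ independent copies of the bounded variable $Z$. Its $L^q$ norm therefore tends to $\E Z$ as $m\to\infty$. Since $d$ is arbitrary, $X$ cannot contain the spaces $\ell_1^m$ with uniformly bounded distortion. By Pisier's theorem, this is equivalent to nontrivial type; see \cite[Chapter~7]{HNVW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $X$ have type $s$, and let $\psi$ satisfy \eqref{eq:young}. Choose $a>0$ such that $\psi(t)>1$ for $t>a$. By \eqref{eq:young}, there is $C_{s,\psi}$ with
$$
\frac{t^s}{1+\log^+(t/a)}\le C_{s,\psi}(1+\psi(t)),\qquad t\ge0.
$$
Indices with $D_jf=0$ play no role. For the others, put $g_j=\|D_jf\|/\|D_jf\|_{L_\psi}$. Then $\E\psi(g_j)\le1$, so $\E g_j\le a$ by Jensen's inequality. Thus $W_j=g_j/a$ is a density, and
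$$
\E\frac{\|D_jf\|^s}{1+\log^+W_j}\le2C_{s,\psi}\|D_jf\|_{L_\psi}^s.
$$
Theorem~\ref{thm:product}(b) and \eqref{eq:cube} now give the asserted inequality for $\psi$, and in particular for $\psi_{s,1}$. Talagrand type $(s,\psi)$ follows by the triangle inequality.

Conversely, let $X\ne\{0\}$ have Talagrand type $(s,\psi)$ with constant $\tau$. Testing on $f(\varepsilon)=\sum_j\varepsilon_jv_j$ shows that $X$ has Rademacher type $s$. To obtain \eqref{eq:young}, we use the tribes function of Ben-Or and Linial; see \cite[Section~4.2]{ODonnell}. Divide $n=w2^w$ coordinates into blocks of size $w$, and let $f$ be the indicator of the event that some block consists entirely of $+1$'s. Then $\PP(f=0)\in[1/4,1/e]$, so $\E|f(\varepsilon)-f(\eta)|^s\ge3/8$. Each $D_jf$ is bounded by $1$ and supported on a set of measure at most $2^{1-w}$. If $\psi(t)\le2^{w-1}$, then $\|D_jf\|_{L_\psi}\le1/t$, and hence
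$$
\frac38\le\tau^sw2^wt^{-s}.
$$
It follows that $\psi(t)>2^{w-1}$ whenever $t^s\ge3\tau^sw2^w$. For large $t$, the largest such $w$ has $2^w$ of order $t^s/\log t$. This proves \eqref{eq:young}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
By approximation and dominated convergence, we may assume that each $W_j$ is bounded and continuous with $\int W_j\,d\gamma_n<1$. Put $w_j=1/(1+\log^+W_j)$. On $\Omega_{nm}$, let $S_j=m^{-1/2}\sum_{i=1}^m\varepsilon_{ji}$ and $F=f(S)$. For large $m$, the function $W_j(S)$ is a density, and we assign it to each coordinate $(j,i)$. Taylor's formula gives, uniformly,
$$
D_{ji}F=m^{-1/2}\varepsilon_{ji}\,\partial_jf(S)+O(1/m).
$$
Apply \eqref{eq:main} to $F$, and let $s>1$ be a type of $X$. By the Kahane--Khintchine inequality, the error terms contribute $O(m^{1/s-1})$. The main term is $\sum_j\eta_j\partial_jf(S)$, where $\eta_j=m^{-1/2}\sum_ir_{ji}\xi_{ji}\varepsilon_{ji}$.

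Given $\varepsilon$, the $\eta_j$ are independent with characteristic functions
$$
\big(1-w_j(S)(1-\cos(t/\sqrt m))\big)^m.
$$
For each $t$, this differs from $\exp(-w_j(S)t^2/2)$ by $o(1)$, uniformly in $\varepsilon$. Thus $(S,\eta)$ converges in law to $(x,(\sqrt{w_j(x)}\,g_j)_j)$. Every moment of $\eta_j$ is bounded uniformly in $m$, so we may let $m\to\infty$ on both sides of \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:final}
In Theorem~\ref{thm:product}, $M$ cannot be replaced by $o(\log(1/\alpha))$, even for $X=\mathbb R$ and $q=s=2$. Take $\lceil\alpha^{-2}\rceil$ pairs of independent bits of mean $\alpha$, and let $f$ indicate that both bits of some pair equal $1$. Let $W_j$ be $\alpha^{-1}$ times the bit paired with $j$. The variance of $f$ is bounded below, whereas $\sum_j\E[|\nabla_jf|^2/L_j]=O(M/\log(1/\alpha))$.

On the cube, we do not know whether the selectors $\xi_j$ in \eqref{eq:main} can be replaced by the deterministic weights $(1+\log^+W_j)^{-1/2}$ of Corollary~\ref{cor:gauss} in every space of nontrivial type.
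\end{remark}

\begin{thebibliography}{99}

\bibitem{AreshidzeEnflo}
N.~Areshidze, \emph{Rademacher type and Enflo type revisited}, arXiv:2609.32666.

\bibitem{Areshidze}
N.~Areshidze, \emph{On Talagrand type}, arXiv:2609.35899.

\bibitem{CE}
D.~Cordero-Erausquin and A.~Eskenazis, \emph{Talagrand's influence inequality revisited}, Anal. PDE \textbf{16} (2023), 571--612.

\bibitem{CELogSob}
D.~Cordero-Erausquin and A.~Eskenazis, \emph{Discrete logarithmic Sobolev inequalities in Banach spaces}, arXiv:2304.03878.

\bibitem{Gordin}
M.~Gordin, \emph{Vector-valued concentration inequalities on the biased discrete cube}, arXiv:2410.09607.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach Spaces, Volume II: Probabilistic Methods and Operator Theory}, Springer, 2017.

\bibitem{IVV}
P.~Ivanisvili, R.~van Handel, and A.~Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. (2) \textbf{192} (2020), 665--678.

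\bibitem{IS}
P.~Ivanisvili and Y.~Stone, \emph{The KKL inequality and Rademacher type 2}, Discrete Anal. (2024).

\bibitem{MP}
B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{ODonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Pisier}
G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and Analysis (Varenna, 1985), Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem{SS}
O.~Schramm and J.~E.~Steif, \emph{Quantitative noise sensitivity and exceptional times for percolation}, Ann. of Math. (2) \textbf{171} (2010), 619--672.

\bibitem{Talagrand}
M.~Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994), 1576--1587.

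\end{thebibliography}

\end{document}
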